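\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{hipos}[teor]{Hypotheses}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wit}{\widetilde}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diag}{diag}

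\begin{document}
\title[The Perron effect for quasi-periodic equations]
{Stability by the first approximation and the Perron effect for analytic
quasi-periodic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The principle of stability by the first approximation is studied for ordinary
differential equations whose linear part is analytic and quasi-periodic, but
not necessarily Lyapunov regular. For two frequencies, it is proved that the
largest Lyapunov exponent is the same for all the systems of the hull, in any
dimension and without arithmetic conditions. Consequently, a negative exponent
implies uniform exponential stability and a positive one implies instability.
For any number of frequencies, the same conclusions are obtained for almost
every frequency vector. On the other hand, the Perron effect does occur with
three or more frequencies: for a dense set of frequency vectors, an analytic
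system is constructed whose Lyapunov exponents are all negative, and whose zero
solution is made unstable by a polynomial term of any prescribed degree.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
To decide the stability of a solution from the Lyapunov exponents of its
variational equation is one of the oldest problems of the theory of
nonautonomous differential equations. Lyapunov \cite{lyap} proved that negative
exponents ensure asymptotic stability under higher order perturbations if the
linear system is {\em regular}, as is the case when it is constant or periodic.
Perron \cite{perr} showed that regularity cannot simply be omitted: a quadratic
term may destabilize a system with bounded coefficients and negative exponents.
This phenomenon is called the {\em Perron effect}. Accounts of the large
literature on it can be found in Izobov \cite{izob} and in Leonov and Kuznetsov
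\cite{leku}.
\par
The coefficients of Perron's example contain $\sin\ln t$, and they are far from
being recurrent. In this paper we determine the number of frequencies for which
the effect can appear when the coefficients are analytic and quasi-periodic.
\par
To be precise, let $A$ be a real analytic $n\times n$ matrix-valued function on
the torus $\T^d=\R^d/\Z^d$, and let $\w\in\R^d$ have rationally independent
components. For $\theta\in\T^d$ we consider
\begin{equation}\label{1.lin}
 \dot x=A(\theta+t\w)\,x
\end{equation}
and its perturbations
\begin{equation}\label{1.nolin}
 \dot x=A(\theta+t\w)\,x+f(t,x)\,,
\end{equation}
where $f$ is continuous and of higher order at $x=0$. We call $\lambda(\theta)$
the largest Lyapunov exponent of \eqref{1.lin}. The question is whether
$\lambda(\theta)<0$ implies the stability of the zero solution of
\eqref{1.nolin}.
\par
Erugin asked in 1956 whether all almost periodic systems are regular. A positive
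answer would have settled the question by means of Lyapunov's theorem. However,
Millionshchikov \cite{mil1,mil2} and Vinograd \cite{vino} found irregular almost
periodic and quasi-periodic systems, and the work of Herman \cite{herm} shows
that irregularity is compatible with analyticity and two frequencies. The other
classical route goes through uniform stability, and Conley and Miller
\cite{comi} showed that an asymptotically stable almost periodic system need not
be uniformly stable.
\par
Ergodic theory provides a partial answer. There is a number $L$ such that
$\lambda(\theta)=L$ for almost every $\theta$ and $\lambda(\theta)\le L$ for
every $\theta$, and the condition $L<0$ is equivalent to the uniform exponential
stability of the whole family \eqref{1.lin}: see Johnson {\em et al.}
\cite{jops}, Furman \cite{furm}, and Sturman and Stark \cite{stst}. These
results give no lower bound for the exponent of a prescribed system. The
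consequences of assuming good behavior at all the points of the hull are studied
by Johnson and Zampogni \cite{joza}. Growth at the rate $L$ along a sequence of
times, even in the absence of regularity, appears in the asymptotics of
Jitomirskaya and Liu \cite{jili} for the almost Mathieu operator, and in the
results of Gorodetski and Kleptsyn \cite{gokl} on random products depending on a
parameter. To our knowledge, for general analytic quasi-periodic systems the
Perron effect had been neither excluded nor exhibited. We will prove that it is
possible if and only if $d\ge3$.
\par
We now describe the contents of the paper. Section \ref{sec2} collects the
required facts on cocycles. It shows that the equality $\lambda(\theta)=L$
justifies the first approximation, both for stability and for instability, and
it gives a sufficient condition for this equality. The condition rests on the
avalanche principle of Goldstein and Schlag \cite{gosc}.
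\par
In Section \ref{sec3} we prove that, if $d\le2$, then $\lambda(\theta)=L$ for
every $\theta$. The dimension $n$ is arbitrary, and nothing is required of the
frequencies or of the multiplicities of the exponents. In particular, the
exponential decay of the solutions of one single system of the hull implies the
uniform exponential stability of all of them.
\par
Section \ref{sec4} allows any $d$. We prove that, for each $A$ and almost every
$\w$, the equality $\lambda(\theta)=L$ again holds for every $\theta$. The main
tools are two lemmas of Bourgain \cite{bou2} on semialgebraic sets.
\par
Section \ref{sec5} shows that the exceptional frequencies are really present.
For each $d\ge3$ and $m\ge2$, and for a dense set of vectors $\w$, we construct
an analytic system \eqref{1.lin} with negative exponents and a homogeneous
polynomial $f(x)$ of degree $m$ such that all the solutions of \eqref{1.nolin}
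starting outside a hyperplane have positive exponent. The construction is based
on the tensor product of two planar cocycles, whose epochs of growth are
arranged to overlap only during a small but fixed fraction of the elapsed time.
The growth of the first factor is switched off by a perturbation which depends
on the angular variable of the second one. This is where the third frequency is
needed.

\section{Some preliminaries}\label{sec2}
We use the Euclidean norm $|\cdot|$ and its operator norm $\n{\cdot}$. The
singular values of a matrix $g$ are $s_1(g)\ge s_2(g)\ge\cdots$, its spectral
radius is $\rho(g)$, and $\mes$ is the Lebesgue measure. The letter $C$ stands
for positive constants which may change from one line to another.

\begin{hipos}\label{2.hipos}
The map $A\colon\T^d\to\R^{n\times n}$ is real analytic, and the components of
$\w\in\R^d$ are rationally independent.
\end{hipos}

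Let $U(t,\theta)$ be the fundamental matrix of \eqref{1.lin} with
$U(0,\theta)=I$, and define
\[
 \lambda(\theta):=\limsup_{t\to\infty}\frac1t\ln\n{U(t,\theta)}\,,\qquad
 L:=\lim_{t\to\infty}\frac1t\int_{\T^d}\ln\n{U(t,\theta)}\,d\theta\,.
\]
Kingman's theorem ensures that $t^{-1}\ln\n{U(t,\theta)}\to L$ almost
everywhere, and hence in measure. By unique ergodicity (see \cite{furm,stst}),
for each $\mu>L$ there is $k_\mu\ge1$ with
\begin{equation}\label{2.unif}
 \n{U(t,\theta)}\le k_\mu\,e^{\mu t}\quad\text{for all $t\ge0$ and
 $\theta\in\T^d$}.
\end{equation}
Thus $\lambda(\theta)\le L$. The next result explains the interest of the
equality. Its proof is of a standard type: compare Section 5.1 of \cite{henr}.

\begin{prop}\label{2.prop}
Suppose that Hypotheses \ref{2.hipos} hold and that $\lambda(\theta)=L$.
\begin{itemize}
\item[\rm(i)] If $\lambda(\theta)<0$ and $f(t,x)=o(|x|)$ as $x\to0$ uniformly in
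$t$, then the zero solution of \eqref{1.nolin} is uniformly exponentially
stable.
\item[\rm(ii)] If $\lambda(\theta)>0$ and $|f(t,x)|\le C|x|^{1+\nu}$ near $x=0$
for some $\nu>0$, then the zero solution of \eqref{1.nolin} is unstable.
\end{itemize}
\end{prop}
\begin{proof}
(i) This follows from \eqref{2.unif} with $\mu<0$, the variation of constants
formula and the Gronwall lemma.
\smallskip\par
(ii) We write $U(t)=U(t,\theta)$ and fix $0<\mu_0<L<\mu<(1+\nu)\mu_0$. There is
a vector $v$ for which $e^{-\mu_0t}|U(t)v|$ is unbounded. So there are times
$T\to\infty$ such that $|U(t)v|\le e^{-\mu_0(T-t)}|U(T)v|$ for $t\in[0,T]$. Let
$x$ be a solution of \eqref{1.nolin} with $x(0)=\delta v/|U(T)v|$, where
$\delta>0$ is small. As long as $|x(s)|\le2\delta e^{-\mu_0(T-s)}$ on
$[0,t]\subseteq[0,T]$, we have
\[
 |x(t)-U(t)x(0)|\le C\delta^{1+\nu}\!\int_0^te^{\mu(t-s)}
 e^{-(1+\nu)\mu_0(T-s)}\,ds\le C\delta^{1+\nu}e^{-\mu_0(T-t)},
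\]
with $C$ independent of $T$ and $\delta$. If $C\delta^\nu\le1/2$, the assumed
bound persists up to time $T$, and $|x(T)|\ge\delta/2$. Since $x(0)\to0$ as
$T\to\infty$, the assertion follows.
\end{proof}

We will mostly work in discrete time. Let $\theta\mapsto\theta+\alpha$ be an
ergodic translation of a torus, and let $\mA$ be a continuous map from the torus
to $GL(n,\R)$. The corresponding {\em cocycle} is determined by $\mA_0=I$ and
$\mA_{j+1}(\theta)=\mA(\theta+j\alpha)\,\mA_j(\theta)$ for $j\in\Z$. The numbers
$\lambda(\theta)$ and $L$ are defined as before and have the same properties.
Replacing the norm by $s_i$ in the definition of $L$, we get the exponents
$L=L_1\ge\cdots\ge L_n$. We say that $L$ is {\em simple} if $n=1$ or $L_1>L_2$.

\begin{nota}\label{2.nota}
Let $r$ be the number of indices $i$ with $L_i=L$. The singular values of the
exterior power $\wedge^r\mA_j$ are the products of $r$ singular values of
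$\mA_j$. Hence the top exponent of $\wedge^r\mA$ is $rL$, and it is simple.
Since $\n{\wedge^r\mA_j}\le\n{\mA_j}^r$, the equality $\lambda(\theta)=L$ for
$\mA$ follows from the corresponding one for $\wedge^r\mA$. Note also that
$\wedge^rU$ is the fundamental matrix of a system of the type \eqref{1.lin},
whose coefficient matrix is analytic and depends only on $A$ and $r$.
\end{nota}

The following lemma is a weak form of the avalanche principle (see \cite{gosc},
and \cite{dukl} for arbitrary dimension). We include its short proof.

\begin{lema}\label{2.aval}
Let $m\ge2$, $a>0$, $\kappa\in(0,1]$ and $0\le\eta\le\kappa^4/(16m)$. Suppose
that the matrices $g_1,\ldots,g_m$ satisfy $\n{g_i}\le a$ and
$\n{\wedge^2g_i}\le\eta a^2$ for $i\le m$, and $\n{g_{i+1}g_i}\ge\kappa a^2$ for
$i<m$. Then $\n{g_m\cdots g_1}\ge(\kappa a/2)^m$.
\end{lema}
\begin{proof}
We can take $a=1$. Then $\sigma_i:=\n{g_i}\in[\kappa,1]$. The singular value
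decomposition gives $g_i=h_i+e_i$, where $h_i=\sigma_iu_iv_i^T$ for unit vectors
$u_i$ and $v_i$, and $\n{e_i}\le\eta/\kappa$. If $c_i:=|v_{i+1}^Tu_i|$, then
\[
 1\ge c_i\ge\sigma_i\sigma_{i+1}c_i=\n{h_{i+1}h_i}\ge\kappa-2\eta/\kappa
 \ge\kappa/2\,.
\]
Therefore
$\Pi:=\n{h_m\cdots h_1}=\prod\sigma_i\prod c_i\ge(\kappa/2)^{m-1}$. We expand
$g_m\cdots g_1$, and bound each term by the product of the norms of its factors
$e_i$ and of its maximal blocks of factors $h_i$. In comparison with $\Pi$, each
$e_i$ replaces one number $\sigma_i$ and at most two numbers $c_i$. So a term
with $k$ factors $e_i$ has norm at most $\Pi\,(4\eta/\kappa^4)^k$. The terms
with $k\ge1$ add up to at most $\Pi\,(e^{1/4}-1)\le\Pi/2$, and the result
follows.
\end{proof}

Given $\theta$, we say that an integer $j$ is {\em $(N,\ep)$-good} if
$\n{\mA_{2N}(\theta+j\alpha)}\ge e^{2N(L-\ep)}$.

\begin{prop}\label{2.crit}
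Suppose that $L$ is simple, and fix $\theta$. Suppose also that, for each
$\ep\in(0,1)$ and $K\in\N$, there are infinitely many $N$ for which we can find
integers $m\in[2,e^{\sqrt N}]$ and $j\in[0,mN/K]$ such that
$j,j+N,\ldots,j+(m-2)N$ are $(N,\ep)$-good. Then $\lambda(\theta)=L$.
\end{prop}
\begin{proof}
Let $\Delta:=L_1-L_2$, or $\Delta:=1$ if $n=1$, and take $16\ep<\Delta$. We set
$g_i:=\mA_N(\theta+(j+(i-1)N)\alpha)$. If $N$ is large, the uniform bound
\eqref{2.unif} for $\mA$ and for $\wedge^2\mA$ shows that Lemma \ref{2.aval}
applies with $a=e^{(L+\ep)N}$, $\kappa=e^{-4\ep N}$ and $\eta=e^{-\Delta N}$.
Since $\n{\mA_j(\theta)^{-1}}\le e^{Cj}$, we obtain
\[
 \frac{\ln\n{\mA_{j+mN}(\theta)}}{j+mN}\ge\frac{(L-4\ep)\,mN-Cj}{j+mN}
 \ge L-4\ep-\frac{C+|L|+4}{K}\,.
\]
It remains to let $N\to\infty$, then $K\to\infty$, and then $\ep\to0$.
\end{proof}

\section{The first approximation for two frequencies}\label{sec3}
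The purpose of this section is to prove the next theorem. Its consequence for
the nonlinear equation is immediate from Proposition \ref{2.prop}.

\begin{teor}\label{3.teo}
Suppose that Hypotheses \ref{2.hipos} hold with $d\le2$. Then
$\lambda(\theta)=L$ for every $\theta\in\T^d$.
\end{teor}

\begin{coro}\label{3.coro}
Suppose that Hypotheses \ref{2.hipos} hold with $d\le2$, and that
$|f(t,x)|\le C|x|^{1+\nu}$ near $x=0$ for some $\nu>0$. For every $\theta$, the
zero solution of \eqref{1.nolin} is uniformly exponentially stable if
$\lambda(\theta)<0$, and unstable if $\lambda(\theta)>0$.
\end{coro}

We need a counting lemma. The use of polynomial approximation together with
continued fractions follows Jitomirskaya and Last \cite{jila}. The point here is
that the number of bad blocks does not depend on the total number $M$ of blocks.

\begin{lema}\label{3.lema}
Let $\mA\colon\T\to GL(n,\R)$ be real analytic, and let $\alpha$ be irrational.
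There exists $D\in\N$ with the following property. Given $\theta\in\T$,
$\ep\in(0,1)$ and $M\in\N$, there are infinitely many $N$ such that, for some
integer $j_0\in[0,N)$, at most $3D$ of the numbers $j_0+iN$, with $0\le i<M$,
fail to be $(N,\ep)$-good.
\end{lema}
\begin{proof}
The function $\phi_N:=\tr(\mA_{2N}\mA_{2N}^T)$ satisfies
$\n{\mA_{2N}}^2\le\phi_N\le n\n{\mA_{2N}}^2$. It extends holomorphically to a
strip independent of $N$, on which it is bounded by $e^{CN}$. Hence there is
$D\in\N$ such that its Fourier truncation $P_N$ of degree $DN$ satisfies
$|\phi_N-P_N|\le e^{4N(L-1)}$ on $\T$ for all $N$. We put $b:=e^{4N(L-\ep)}$ and
$E_N:=\{P_N<(n+1)\,b\}\subseteq\T$. Then
\begin{equation}\label{3.EN}
 \{\n{\mA_{2N}}^2<b\}\subseteq E_N\subseteq\{\n{\mA_{2N}}^2<(n+2)\,b\}\,.
\end{equation}
The set $E_N$ is a union of at most $2DN$ arcs, and $\mes E_N\to0$ by Kingman's
theorem.
\par
Let $q$ be the denominator of a convergent of $\alpha$, and let
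$N:=\lfloor q/M\rfloor$. The points $\theta+j\alpha$ with $0\le j<q$ are at
mutual distance at least $1/(2q)$. So at most $2q\mes E_N+2DN$ of them belong to
$E_N$. Since $M$ is fixed, this number is at most $3DN$ for large $q$.
Consequently, one of the $N$ residue classes modulo $N$ contains at most $3D$ of
the corresponding indices $j$, and the first inclusion in \eqref{3.EN} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.teo}]
The case $d=1$ follows from Floquet theory. Let $d=2$, fix
$\theta=(\theta_1,\theta_2)$, and put $T:=1/|\w_2|$. We consider the analytic
cocycle given by $\mA(x):=U(T,(x,\theta_2))$ over the irrational rotation by
$\alpha:=T\w_1$. The map $(x,t)\mapsto(x,\theta_2)+t\w$ takes the normalized
Lebesgue measure of $\T\times[0,T)$ to that of $\T^2$. So the top exponent of
$\mA$ is $TL$, while its exponent at $\theta_1$ is $T\lambda(\theta)$. Therefore
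it is enough to treat $\mA$, and by Remark \ref{2.nota} we can assume that its
top exponent is simple.
\par
Given $\ep$ and $K$, we apply Lemma \ref{3.lema} with $M=(3K)^{3D+1}$. Among the
$3D+1$ disjoint ranges $(3K)^l\le i<(3K)^{l+1}$, with $0\le l\le3D$, there is
one for which all the numbers $j_0+iN$ are good. We call $i_0$ its first element
and set $j:=j_0+i_0N$ and $m:=(3K-1)\,i_0$. Then $2\le m\le M$ and
$j\le2i_0N\le mN/K$. Thus Proposition \ref{2.crit} applies.
\end{proof}

\section{Increasing the number of frequencies}\label{sec4}
The count made in Lemma \ref{3.lema} depends on the fact that the base of the
cocycle is a circle. For larger $d$ we can replace it at the price of
discarding a null set of frequency vectors.

\begin{teor}\label{4.teo}
Let $d\ge1$, and let $A\colon\T^d\to\R^{n\times n}$ be real analytic. For
Lebesgue almost every $\w\in\R^d$, the equality $\lambda(\theta)=L$ holds for
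every $\theta\in\T^d$. In particular, the conclusions of Corollary \ref{3.coro}
are valid for these $\w$.
\end{teor}

Before the proof we state the known results on which it relies. The first one is
a large deviation estimate. It goes back to Bourgain and Goldstein \cite{bogo},
and it is proved for general matrices in Chapter 6 of Duarte and Klein
\cite{dukl}.
\begin{itemize}
\item[(a)] Let $\mA\colon\T^d\to GL(n,\R)$ be real analytic, and suppose that
$\operatorname{dist}(k\cdot\alpha,\Z)\ge c\,|k|^{-d-1}$ for some $c>0$ and all
nonzero $k\in\Z^d$, as is the case for almost every $\alpha$. For each $\ep>0$
there is $\sigma>0$ such that
$\mes\{\ln\n{\mA_N}<N(L-\ep)\}\le e^{-N^\sigma}$ for all large $N$.
\end{itemize}
A set is {\em semialgebraic of degree at most $B$} if it is a Boolean
combination of sign conditions on $s$ real polynomials of degree at most $B/s$.
By the quantitative Tarski--Seidenberg theorem, a set defined from such sets by
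a fixed formula with quantifiers has degree at most $B^C$: see Chapter 9 of
\cite{bou1}. Its intersection with a line has at most $B^C$ components. The next
two statements are particular cases of Lemmas 1.18 and 1.20 of \cite{bou2}; see
also Lemmas 2.2 and 2.4 of \cite{jils}. In them, $J:=2^d$, $B\ge2$, and $C$
depends only on $d$.
\begin{itemize}
\item[(b)] Let $\mS\subseteq[0,1]^d\times[0,1]^d$ have degree at most $B$, with
$\mes\{x\,|\;(x,\theta)\in\mS\}<\eta$ for all $\theta$. Then the set of the
points $(x_1,\ldots,x_J)$ for which there is $\theta$ with
$(x_i,\theta)\in\mS$ for all $i$ has measure at most $B^C\eta^{1/C}$.
\item[(c)] Let $\mS\subseteq[0,1]^{d(J+1)}$ have degree at most $B$ and measure
less than $\eta$. Let $\mN_1,\ldots,\mN_J\subset\N$ be finite sets with
$\min\mN_{i+1}>(B\max\mN_i)^C$ and $(\max\mN_J)^C<1/\eta$. Then the set of the
points $\w\in[0,1]^d$ such that $(\w,j_1\w,\ldots,j_J\w)\in\mS$ modulo $1$ for
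some $j_i\in\mN_i$ has measure at most $B^C/\min\mN_1$.
\end{itemize}

\begin{lema}\label{4.lema}
Let $A$ be as in Theorem \ref{4.teo}, and fix $\mu\in\R$. For almost every $\w$
with $L>\mu$ there are integers $2\le c_1<\cdots<c_J$ with the following
property. For all large $N$ and every $\theta$, there is $i$ such that
\[
 \n{U(2N,\theta+j\w)}\ge e^{2N\mu}\quad\text{for all the integers
 $j\in[N^{c_i},N^{c_i+1}]$}.
\]
\end{lema}
\begin{proof}
It suffices to let $\w$ vary in an integer translate of $[0,1]^d$. Such a
translation does not change $j\w$ modulo $1$, so we simply write
$\w\in[0,1]^d$. The function $\tr(UU^T)(2N,\theta)$ of the variables
$(\w,\theta)$ is holomorphic and bounded by $e^{CN}$ when their imaginary parts
are at most $c/N$, for a fixed $c>0$. Truncating its Chebyshev expansion, we get
a polynomial $P_N$ of degree at most $N^3$ which, for large $N$, approximates it
on $[0,1]^{2d}$ with error less than $b:=e^{4N\mu}$. Let
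\[
 E_\w:=\{\theta\in[0,1]^d\,|\;P_N(\w,\theta)<(n+1)\,b\}\,.
\]
The inclusions \eqref{3.EN} hold for this set and the cocycle
$\mA=U(1,\cdot)$, with $\alpha=\w$. We define
\[
 \mS_\w:=\{(x_1,\ldots,x_J)\in[0,1]^{dJ}\,|\;\exists\,\theta\in[0,1]^d
 \text{ with }\theta+x_i\in E_\w+\Z^d\text{ for all }i\}\,,
\]
and $\delta:=e^{-(\ln N)^2}$. It follows from (a) and (b) that, for almost every
$\w$ with $L>\mu$,
\begin{equation}\label{4.peq}
 \mes\mS_\w<\delta^{dJ}\quad\text{for all large $N$}.
\end{equation}
\par
The threshold for $N$ in \eqref{4.peq} depends on $\w$. In order to apply (c),
we remove the thick part of the sets $\mS_\w$. Let $e_1,\ldots,e_{dJ}$ be the
canonical basis of $\R^{dJ}$, and define $\mS^0:=\{(\w,x)\,|\;x\in\mS_\w\}$ and
\[
 \mS^l:=\{(\w,x)\,|\;(\w,x+te_l)\in\mS^{l-1}\text{ for all }t\in[0,\delta]\}
 \quad\text{for $1\le l\le dJ$}.
\]
All these sets have degree at most $N^C$. Counting components on the lines
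parallel to $e_l$, we see that $\mes(\mS^{l-1}\setminus\mS^l)\le N^C\delta$.
Hence $\mS:=\mS^0\setminus\mS^{dJ}$ has degree at most $N^C$ and measure at most
$N^C\delta$. If $\mes\mS_\w<\delta^{dJ}$, then $\mS_\w$ contains no cube of side
$\delta$, and therefore $\{\w\}\times\mS_\w\subseteq\mS$.
\par
Now we take $\mN_i:=\N\cap[N^{c_i},N^{c_i+1}]$. We choose $c_1,\ldots,c_J$
successively, independently of $N$, so large that (c) applies to $\mS$ for large
$N$ and gives a set of measure at most $N^{-2}$. By the Borel--Cantelli lemma
and \eqref{4.peq}, for almost every $\w$ with $L>\mu$ and all large $N$, no
point $(j_1\w,\ldots,j_J\w)$ with $j_i\in\mN_i$ belongs to $\mS_\w$ modulo $1$.
This means that, for every $\theta$, there is $i$ such that
$\theta+j\w\notin E_\w+\Z^d$ for all $j\in\mN_i$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.teo}]
We discard the vectors $\w$ for which the translation by $\w$ is not ergodic,
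together with the null sets given by Lemma \ref{4.lema} for all the rational
numbers $\mu$ and all the exterior powers of the system. Let $\w$ be any of the
remaining vectors. By Remark \ref{2.nota}, we can assume that $L$ is simple.
Given $\ep$, we take a rational $\mu\in(L-\ep,L)$. For $N$ and $i$ as in Lemma
\ref{4.lema}, we put $j:=N^{c_i}$ and $m:=(N-1)N^{c_i-1}$. Then $j=mN/(N-1)$,
and all the integers of $[j,j+mN]$ are $(N,\ep)$-good for the cocycle
$U(1,\cdot)$. Proposition \ref{2.crit} yields $\lambda(\theta)=L$.
\end{proof}

\section{The Perron effect for three frequencies}\label{sec5}
In this section we show that Corollary \ref{3.coro} is false for every $d\ge3$.

\begin{teor}\label{5.teo}
Let $d\ge3$, $n\ge11$ and $m\ge2$ be integers. For a dense set of vectors
$\w\in\R^d$ with rationally independent components, there exist a real analytic
map $A\colon\T^d\to\R^{n\times n}$ and a homogeneous polynomial map
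$f\colon\R^n\to\R^n$ of degree $m$ such that
\begin{itemize}
\item[\rm(i)] all the Lyapunov exponents of $\dot x=A(t\w)\,x$ are negative;
\item[\rm(ii)] all the solutions of $\dot x=A(t\w)\,x+f(x)$ are global, and
those which start outside a certain hyperplane satisfy
$\limsup_{t\to\infty}t^{-1}\ln|x(t)|>0$.
\end{itemize}
In particular, the zero solution of the nonlinear equation is unstable.
\end{teor}

The proof uses successive periodic approximations, in the manner of Anosov and
Katok \cite{anka}. The building blocks are those of an example of Herman
\cite{herm}. Let $R(x)$ be the rotation of the plane of angle $2\pi x$, and fix
$\ell:=40$ and $H:=\diag(e^\ell,e^{-\ell})$. For
$\mathbf x=(x_0,\ldots,x_{q-1})\in\R^q$ we write
\[
 P(\mathbf x):=R(x_{q-1})H\cdots R(x_0)H\,,
\]
and $\mathbf x+t$ is the result of adding $t\in\R$ to all the components.

\begin{lema}\label{5.traza}
\begin{itemize}
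\item[\rm(i)] $\int_0^1\ln\rho(P(\mathbf x+t))\,dt\ge0.95\,q\ell$ for all
$\mathbf x\in\R^q$.
\item[\rm(ii)] Let $q$ be odd, let $p$ be coprime with $q$, and let
$x_j=jp/q+1/4$. Then $P(\mathbf x)^2=-I$, and
$\ln\rho(P(\mathbf x+s/q))\ge0.95\,q\ell$ for $s\in[3/4,7/8]$.
\end{itemize}
\end{lema}
\begin{proof}
We have $R(x)=e^{2\pi ix}\Pi+e^{-2\pi ix}\overline\Pi$, where $\Pi$ is a complex
projection of rank one with $\Pi H\Pi=(\cosh\ell)\,\Pi$. Hence
$\tr P(\mathbf x+t)$ is a real trigonometric polynomial in $t$ with frequencies
in $\{-q,-q+2,\ldots,q\}$, and its leading coefficient is
$(\cosh\ell)^qe^{2\pi i\sum x_j}$. By Jensen's formula, the mean value of the
logarithm of its modulus is at least $q\ln\cosh\ell$. Since $\rho\ge|\tr|/2$ and
$q\ln\cosh\ell-\ln2\ge q(\ell-\ln4)\ge0.95\,q\ell$, we get (i).
\par
In case (ii), the invariance of the trace under cyclic permutations shows that
this polynomial has period $1/q$. As $q$ is odd, only the frequencies $\pm q$
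remain. Moreover, $\sum x_j\equiv q/4$ modulo $1$. Thus
$\tr P(\mathbf x+s/q)=\pm2(\cosh\ell)^q\sin2\pi s$, which gives both
assertions.
\end{proof}

The next lemma deals with slowly varying products. Recall that
$g\in SL(2,\R)$ is {\em hyperbolic} if $|\tr g|>2$, and that $\n{g^{-1}}=\n g$.

\begin{lema}\label{5.lento}
Let $M\colon[0,1]\to SL(2,\R)$ be continuous. For a sequence of real numbers
$T\to\infty$, let $M_{T,k}\in SL(2,\R)$ be defined for the integers
$k\in[0,T]$, with $\max_k\n{M_{T,k}-M(k/T)}\to0$. For $0\le a\le b\le1$ put
\[
 M_T[a,b]:=M_{T,\lfloor bT\rfloor-1}\cdots M_{T,\lfloor aT\rfloor}\,,\qquad
 \Lambda(a,b):=\int_a^b\ln\rho(M(s))\,ds\,.
\]
\begin{itemize}
\item[\rm(i)] $\ln\n{M_T[a,b]}\le T\Lambda(a,b)+o(T)$ uniformly in $a$ and $b$.
\item[\rm(ii)] Suppose that $M(s)$ is hyperbolic for all $s\in[a,b]$. If the
unit vector $e$ is not an eigenvector of $M(a)$, then
$\ln|M_T[a,b]\,e|=T\Lambda(a,b)+o(T)$. If it is not an eigenvector of $M(b)$,
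then the same holds for $M_T[a,b]^{-1}e$.
\end{itemize}
\end{lema}
\begin{proof}
(i) By Dini's theorem, $K^{-1}\ln\n{M(s)^K}\to\ln\rho(M(s))$ uniformly in $s$ as
$K\to\infty$ along the powers of $2$. We split the product into blocks of $K$
factors and a shorter remainder, let $T\to\infty$, and then let $K\to\infty$.
\smallskip\par
(ii) We diagonalize $M(s)$ continuously on a neighborhood of $[a,b]$ in $[0,1]$.
In the moving basis, the $k$-th factor is $\pm\diag(\rho_k,1/\rho_k)+o(1)$,
where $\rho_k=\rho(M(k/T))$ is bounded away from $1$. For a suitable fixed $C$
and large $T$, the cone $|w_2|\le C|w_1|$ contains the coordinates of $e$ and is
invariant under all the factors. Inside it, the $k$-th factor multiplies $|w_1|$
by $\rho_k+o(1)$. This proves the first assertion. The second one is obtained by
reversing time.
\end{proof}

We will also use the action of $P(\mathbf x)$ on lines. We identify
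$z\in\R/\Z$ with the line of angle $\pi z$. We lift $R(x)$ to the map
$z\mapsto z+2x$ of $\R$, and $H$ to a homeomorphism which fixes $0$. By
composition, each $P(\mathbf x)$ gets a lift which depends continuously on
$\mathbf x$ and is strictly increasing in each $x_j$. These lifts $F$ are
increasing homeomorphisms which commute with $z\mapsto z+1$. Hence they have a
translation number $\rot F$, which is continuous and nondecreasing in $F$, and
\begin{equation}\label{5.rot}
 |F(z)-z-F(0)|\le1\,,\qquad|F^K(0)-K\rot F|\le1\qquad(z\in\R,\;K\in\Z).
\end{equation}
\par
Let $\mX$ be the Banach space of the bounded holomorphic functions on the strip
$|\operatorname{Im}y|<1$ which are $1$-periodic and real on $\R$. A triple
$(\alpha,\beta,\varphi)\in\R^2\times\mX$ determines the matrices
\[
 B_j:=R(j\alpha+\varphi(j\beta))\,H\,,\qquad G_j:=R(j\beta+1/4)\,H\,.
\]
For $a\le b$ we write $B[a,b]:=B_{\lfloor b\rfloor-1}\cdots B_{\lfloor a\rfloor}$,
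and similarly for $G$. The triple is {\em periodic of period $q$} if $q$ is odd,
$q\alpha$ is an integer, $q\beta$ is an integer coprime with $q$, and $\varphi$
is a trigonometric polynomial.
\par
The following proposition is the core of the construction. Reducing growth by
sending expanding directions to contracting ones is a well-known device: see
\cite{mil1,boch}. Here it is carried out at finitely many places at once, by a
perturbation of fixed degree and size $O(1/Q)$. Such a perturbation is small in
the analytic norm.

\begin{prop}\label{5.prop}
Let $(\alpha,\beta,\varphi)$ be periodic of period $q$, and let $\delta>0$. For
each sufficiently large $c\in\N$ there are trigonometric polynomials
$\varphi_Q$, with $\varphi_Q\to\varphi$ in $\mX$ as $Q\to\infty$, such that the
matrices determined by
\begin{equation}\label{5.nuevo}
 \Big(\alpha+\frac c{qQ}\,,\;\beta+\frac1{qQ}\,,\;\varphi_Q\Big)
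\end{equation}
satisfy, for all large $Q\in\N$,
\[
 \max_{0\le j\le3Q/4}\ln\n{B[0,j]}\le\delta\ell Q\qquad\text{and}\qquad
 \ln\n{B[3Q/4,7Q/8]}>0.9\,\ell Q/8\,.
\]
\end{prop}
\begin{proof}
We look for $\varphi_Q(y)=\varphi(y)+(c/Q)\,\chi(qy)$, where $\chi$ is a
$1$-periodic trigonometric polynomial. Then
\begin{equation}\label{5.ang}
 B_j=R\Big(\xi_j\Big(\frac jQ\Big)+\frac cQ\,\chi\Big(\frac jQ\Big)\Big)H\,,
 \qquad\xi_j(s):=\{j\alpha\}+\frac{cs}q+\varphi\Big(j\beta+\frac sq\Big),
\end{equation}
where $\{\cdot\}$ is the fractional part. Note that $\xi_{j+q}=\xi_j$. We take
$c\ge2\max_\R|\varphi'|$, so that
\begin{equation}\label{5.mono}
 c/(2q)\le\xi_j'\le2c/q\,.
\end{equation}
The proof is divided into four steps.
\smallskip\par
{\em Step 1: the frozen products.} For $s\in\R$, let
$M(s):=P(\xi_0(s),\ldots,\xi_{q-1}(s))$, let $F_s$ be its lift, and let
$r(s):=\rot F_s$, which is nondecreasing. We define
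\[
 \gamma(s):=\frac{\ln\rho(M(s))}{q\ell}\in[0,1]\,,\qquad
 \Gamma(a,b):=\int_a^b\gamma(s)\,ds\,.
\]
The open set $\mH:=\{\gamma>0\}$ consists of the points at which $M$ is
hyperbolic. On each of its components, $r$ is a constant integer.
\par
Different components give different integers. Indeed, suppose that $r=k$ on two
of them, and let $s^*$ be the right endpoint of the first one. Then
$r(s^*)=k$ and $|\tr M(s^*)|=2$. So $M(s^*)$ fixes either one line or all of
them, and $F_{s^*}(z)-z-k$ does not change sign. By strict monotonicity, either
$r(s)>k$ for all $s>s^*$ or $r(s)<k$ for all $s<s^*$, a contradiction.
\par
By \eqref{5.mono}, $\xi_j(s+q/c)\ge\xi_j(s)+1/2$, and hence
$r(s+q/c)\ge r(s)+q$. So each component of $\mH$ has length at most $q/c$. In
addition, when $s$ runs over an interval of length $q/c$, the term $cs/q$ runs
over a full period, while the terms $\varphi(j\beta+s/q)$ vary by $O(1/c)$.
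Lemma \ref{5.traza}(i) and the uniform continuity of $\ln\rho(P(\cdot))$ give
$\liminf_{c\to\infty}\Gamma(3/4,7/8)\ge0.95/8$. We set
$\ep:=\min(\delta/13,10^{-3})$, and from now on $c$ is fixed and so large that
\begin{equation}\label{5.c}
 q/c\le\ep\qquad\text{and}\qquad\Gamma(3/4,7/8)\ge0.94/8\,.
\end{equation}
\par
We discard the component of $\mH$ containing $3/4$, if there is one, and choose
points $0<a_1<b_1<\cdots<a_h<b_h<7/8$ such that the intervals $I_i:=[a_i,b_i]$
lie in different remaining components and
\begin{equation}\label{5.resto}
 \int_{[0,7/8]\setminus\bigcup I_i}\gamma(s)\,ds\le2\ep\,.
\end{equation}
Note that $\Gamma(a_i,b_i)\le\ep$, and so $h\ge2$. If $b_i<3/4$, we take
$s_i\in I_i$ with $\Gamma(a_i,s_i)=\Gamma(s_i,b_i)$. If $a_i>3/4$, we take
$s_i:=a_i$. We fix a unit vector $e$ which is not an eigenvector of any
$M(s_i)$, and write $j(s):=q\lfloor sQ/q\rfloor$. Our goal is to find $\chi$
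such that
\begin{equation}\label{5.linea}
 B[j(s_i),j(s_{i+1})]\,e\in\R e\qquad\text{for $1\le i<h$}.
\end{equation}
\par
{\em Step 2: comparison with time shifts.} For $a\le b$, let $\Phi_\chi(a,b)$ be
the value at $0$ of the lift of $B[j(a),j(b)]$, with the angles \eqref{5.ang}.
For $K\in\Z$, let $\Psi_K(a,b)$ be the value at $0$ of the lift of
$B[j(a)+Kq,\,j(b)+Kq]$ when $\chi=0$. We claim that, for fixed $a,b,K$ and large
$Q$,
\begin{equation}\label{5.despl}
 |\Psi_K(a,b)-\Psi_0(a,b)-K\,(r(b)-r(a))|\le5\,.
\end{equation}
For $K>0$, we split the product over $[j(a),j(b)+Kq]$ in two ways: at
$j(a)+Kq$, and at $j(b)$. The lifts of the two short pieces converge to $F_a^K$
and $F_b^K$ as $Q\to\infty$. The first inequality in \eqref{5.rot} gives
$|\Psi_K+F_a^K(0)-\Psi_0-F_b^K(0)|\le2+o(1)$, and the second one then gives
\eqref{5.despl}. For $K<0$, we split the product over $[j(a)+Kq,j(b)]$ in the
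same way.
\par
By \eqref{5.mono}, a time shift of $Kq$, with $K>0$, increases each unperturbed
angle by an amount between $Kc/(2Q)$ and $2Kc/Q$. The monotonicity of the lifts
yields the following implications, in which the conditions on $\chi$ are imposed
on $[a-q/Q,b]$:
\begin{equation}\label{5.comp}
\begin{gathered}
 \chi\ge2K\;\Rightarrow\;\Phi_\chi\ge\Psi_K\,,\qquad
 \chi\le-2K\;\Rightarrow\;\Phi_\chi\le\Psi_{-K}\,,\\
 |\chi|\le K/2\;\Rightarrow\;\Psi_{-K}\le\Phi_\chi\le\Psi_K\,.
\end{gathered}
\end{equation}
\par
{\em Step 3: the choice of $\chi$.} The intervals $[b_i,a_{i+1}]$, for
$1\le i<h$, are disjoint and contained in $(0,1)$. By the Weierstrass theorem,
there are trigonometric polynomials $\chi_i$ with $\chi_i>41$ on the $i$-th of
these intervals and $|\chi_i|<1/h$ on the other ones. For
$\tau\in[-1,1]^{h-1}$ we take $\chi=\sum\tau_i\chi_i$. This family is bounded
and independent of $Q$, and $\pm\chi>40$ on a fixed neighborhood of
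$[b_i,a_{i+1}]$ whenever $\tau_i=\pm1$.
\par
We apply \eqref{5.despl} and \eqref{5.comp} for large $Q$. On each of the
intervals $[s_i,b_i]$ and $[a_{i+1},s_{i+1}]$, the function $r$ is constant. So,
using a fixed $K\ge2\max|\chi|$, we get $|\Phi_\chi-\Psi_0|\le5$ for all $\tau$.
On $[b_i,a_{i+1}]$, the function $r$ increases by at least $1$. So, using
$K=20$, we get $\pm(\Phi_\chi-\Psi_0)\ge15$ if $\tau_i=\pm1$. Let $\Sigma_i$ be
the sum of the three values of $\Psi_0$ corresponding to these three intervals.
\par
Let $z\in\R$ represent the line $\R e$, and let $\Theta_i(\tau):=F(z)-z$, where
$F$ is the lift of $B[j(s_i),j(s_{i+1})]$. By \eqref{5.rot}, $\Theta_i(\tau)$
differs by at most $3$ from the sum of the three values of $\Phi_\chi$.
Therefore
\[
 \pm(\Theta_i(\tau)-\Sigma_i)\ge15-10-3=2\qquad\text{if $\tau_i=\pm1$}.
\]
The functions $\Theta_i$ are continuous. The Poincar\'e--Miranda theorem
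provides $\tau$ with $\Theta_i(\tau)=\lfloor\Sigma_i\rfloor\in\Z$ for all $i$,
which gives \eqref{5.linea}. This choice of $\tau$ defines $\varphi_Q$, and
$\n{\varphi_Q-\varphi}_\mX=O(1/Q)$.
\smallskip\par
{\em Step 4: the growth estimates.} By \eqref{5.linea}, there is a solution of
$v_{j+1}=B_jv_j$ with $|v_0|=1$ and $v_{j(s_i)}\in\R e$ for all $i$. We put
$u(s):=(\ell Q)^{-1}\ln|v_{j(s)}|$. Lemma \ref{5.lento} applies with $T=Q/q$ and
$M_{T,k}=B[qk,q(k+1)]$. It gives $|u(b)-u(a)|\le\Gamma(a,b)+o(1)$ uniformly in
$a$ and $b$, and
\[
 u(a_i)-u(s_i)=\Gamma(a_i,s_i)+o(1)\,,\qquad
 u(b_i)-u(s_i)=\Gamma(s_i,b_i)+o(1)\,.
\]
So $u(b_i)-u(a_i)$ tends to $0$ if $b_i<3/4$, and to $\Gamma(a_i,b_i)$ if
$a_i>3/4$. Adding these increments and using \eqref{5.c} and \eqref{5.resto}, we
obtain
\[
 \sup_{[0,3/4]}|u|\le3\ep+o(1)\,,\qquad
 u(7/8)-u(3/4)\ge0.94/8-4\ep-o(1)\,.
\]
Since $0.94/8-4\ep>0.9/8$, the second estimate of the statement follows.
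\par
For large $Q$ we also have $|\ln|v_j||\le4\ep\ell Q$ for $0\le j\le3Q/4$. In the
positive orthonormal bases with first vector $v_j/|v_j|$, the matrix $B_j$ is
upper triangular. Its diagonal entries are $(|v_{j+1}|/|v_j|)^{\pm1}$, and the
remaining entry has modulus at most $e^\ell$. Hence $B[0,j]$ has diagonal
entries $|v_j|^{\pm1}$, and its remaining entry has modulus at most
\[
 e^\ell\sum_{k<j}\frac{|v_j|}{|v_{k+1}|\,|v_k|}\le Q\,e^{\ell+12\ep\ell Q}.
\]
Thus $\ln\n{B[0,j]}\le13\ep\ell Q\le\delta\ell Q$ for large $Q$, which completes
the proof.
\end{proof}

We measure the joint growth of the two factors by
\[
 W[a,b]:=\frac1\ell\,\big(\ln\n{B[a,b]}+\ln\n{G[a,b]}\big)\,.
\]

\begin{lema}\label{5.paso}
Let $\mV\subset\R^2\times\mX$ be a neighborhood of a periodic triple of period
$q$, and let $(k_1,k_2)\in\Z^2$ be nonzero. Then $\mV$ contains periodic triples
$(\alpha',\beta',\wit\varphi)$ of arbitrarily large period $Q$ such that
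\begin{itemize}
\item[\rm(i)] $W[0,j]<1.5\,j$ for all the integers $j\ge16q$;
\item[\rm(ii)] $W[3Q/4,7Q/8]>1.8\,Q/8$;
\item[\rm(iii)] $k_1\alpha'+k_2\beta'\notin\Z$.
\end{itemize}
\end{lema}
\begin{proof}
Let $(p_1/q,p_2/q,\varphi)$ be the given triple. For it, $G[0,2q]=-I$ by Lemma
\ref{5.traza}(ii). So there is $\sigma\in(0,1/2)$ such that this product has
norm at most $2$ if each of its $2q$ arguments is changed by at most $\sigma$.
We apply Proposition \ref{5.prop} with $\delta=\sigma/8$ and with a large $c$
satisfying $p_2c\equiv p_1\pmod q$ and $k_1c+k_2\ne0$. We let $Q\to\infty$ along
the odd integers with $p_2Q\equiv-1\pmod q$, which exist since $q$ is odd. The
new triple is \eqref{5.nuevo}.
\par
The numbers $Q\alpha'=(p_1Q+c)/q$ and $Q\beta'=(p_2Q+1)/q$ are integers, and the
second one is coprime with $Q$. So the new triple is periodic of period $Q$, and
it belongs to $\mV$ for large $Q$. Property (iii) holds because
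$k_1\alpha'+k_2\beta'$ differs from an element of $q^{-1}\Z$ by the small
nonzero number $(k_1c+k_2)/(qQ)$. Lemmas \ref{5.traza}(ii) and \ref{5.lento}(ii)
give $\ln\n{G[3Q/4,7Q/8]}\ge0.95\,\ell Q/8-o(Q)$. Together with Proposition
\ref{5.prop}, this proves (ii).
\par
To prove (i), we use that each factor has norm $e^\ell$, and we distinguish
three cases. If $16q\le j\le\sigma Q$, the choice of $\sigma$ gives
$\ell^{-1}\ln\n{G[0,j]}\le(j\ln2)/(2q\ell)+2q\le j/4$, so that
$W[0,j]\le5j/4$. If $\sigma Q\le j\le Q$, then
\[
 W[0,j]\le\big(\delta Q+\max(0,\,j-3Q/4)+1\big)+j\le11j/8+1\,.
\]
Finally, let $j\ge Q$. Lemma \ref{5.traza}(ii), now applied to the new triple,
gives $G[0,2Q]=-I$. Since $j$ is at distance at most $Q$ from a multiple of
$2Q$, we have $\ln\n{G[0,j]}\le\ell Q$. Hence
\[
 W[0,j]\le(\delta Q+j-3Q/4+1)+Q\le11j/8+1\,.
\]
In all three cases, $W[0,j]<1.5\,j$.
\end{proof}

The last lemma allows us to pass from a cocycle to a differential equation. We
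only need an embedding up to conjugacy; for exact local embeddings see You and
Zhou \cite{yozh}.

\begin{lema}\label{5.susp}
Let $\mA\colon\T^2\to GL(n,\R)$ be real analytic and homotopic to the constant
$I$, and consider its cocycle over the translation by $\zeta\in\R^2$. There are
real analytic maps $A\colon\T^3\to\R^{n\times n}$ and
$S\colon\T^2\to GL(n,\R)$ such that, for $\w=(\zeta,1)$,
\[
 U(j,(x,0))=S(x+j\zeta)\,\mA_j(x)\,S(x)^{-1}\quad\text{for all $j\in\Z$ and
 $x\in\T^2$}.
\]
\end{lema}
\begin{proof}
A homotopy $Z_0(x,s)$ from $I$ to $\mA$, with $s\in[0,1]$, extends to a
continuous map $\T^2\times\R\to GL(n,\R)$ satisfying
\begin{equation}\label{5.Z}
 Z(x,s+1)=Z(x+\zeta,s)\,\mA(x)\,.
\end{equation}
If $Y_0:=\max(0,1-|s|)\,Z_0$, then
$Z_0(x,s)=\sum_{j\in\Z}Y_0(x+j\zeta,s-j)\,\mA_j(x)$. We convolve $e^{s^2}Y_0$
with a narrow Gaussian in the three variables, and multiply the result by
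$e^{-s^2}$. This gives an entire function $Y$, periodic in $x$, such that
$e^{s^2}Y$ is bounded when the imaginary parts of the variables are bounded, and
$\n{Y-Y_0}\le\ep e^{-s^2}$ for real arguments, with $\ep$ as small as we wish.
\par
Since $\n{\mA_j}\le e^{C|j|}$ on a complex neighborhood of $\T^2$, the series
$Z(x,s):=\sum_jY(x+j\zeta,s-j)\,\mA_j(x)$ defines a real analytic solution of
\eqref{5.Z}. For small $\ep$, it is invertible for $s\in[0,1]$, and hence
everywhere. By \eqref{5.Z}, the map
$A(x,s):=(\partial_sZ\,Z^{-1})(x-s\zeta,s)$ is $1$-periodic in $s$, and
$U(t,(x,0))=Z(x,t)\,Z(x,0)^{-1}$. So the statement holds with
$S:=Z(\cdot,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5.teo}]
We begin with $d=3$ and $n=11$. We enumerate the nonzero elements of $\Z^2$, and
start from any periodic triple $(\alpha_0,\beta_0,0)$, of period $q_0$, and any
closed ball $\mV_0$ centered at it. Suppose that $\mV_{k-1}$ is a closed ball
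centered at a periodic triple of period $q_{k-1}$. We apply Lemma \ref{5.paso}
to its interior and to the $k$-th integer vector, and get a periodic triple of
period $q_k>q_{k-1}$. The properties (ii), (iii), and (i) restricted to
$16q_{k-1}\le j\le16q_k$, are finitely many open conditions. So they hold on a
closed ball $\mV_k\subset\mV_{k-1}$ centered at the new triple, of radius less
than $1/k$.
\par
Let $(\alpha,\beta,\varphi)$ be the point common to all these balls. Then
$\alpha$, $\beta$ and $1$ are rationally independent. If
$t_k:=\lfloor3q_k/4\rfloor$ and $T_k:=\lfloor7q_k/8\rfloor$, we have
\begin{equation}\label{5.lim}
 W[0,j]<1.5\,j\quad\text{for $j\ge16q_0$}\,,\qquad
 W[t_k,T_k]>1.8\,q_k/8\quad\text{for $k\ge1$}.
\end{equation}
\par
Let us consider the analytic map
\[
 \mA(x,y):=\big(R(x+\varphi(y))H\big)\otimes\big(R(y+1/4)H\big)\in GL(4,\R)
\]
over the translation by $\zeta=(\alpha,\beta)$. The norm of a Kronecker product
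is the product of the norms, so that $\ln\n{\mA_{b-a}(a\zeta)}=\ell\,W[a,b]$ for
integers $a\le b$. The map $\mA$ is homotopic to
$(R(x)\otimes I)(I\otimes R(y))$. Each of these two loops is conjugate to
$\diag(R,R)$, which represents twice the generator of $\pi_1(SO(4))=\Z/2\Z$ and
is therefore contractible. So Lemma \ref{5.susp} provides a matrix function
$A_0$ on $\T^3$, with $\w=(\alpha,\beta,1)$. Let $A_1:=A_0-1.6\,\ell I$, and let
$V(t,s)$ be the evolution operator of $\dot y=A_1(t\w)\,y$. Since $\ell=40$, the
inequalities \eqref{5.lim} give
\begin{equation}\label{5.V}
 \n{V(t,0)}\le Ce^{-4t}\quad\text{for $t\ge0$}\,,\qquad
 \n{V(T_k,s)}\ge C^{-1}e^{q_k}\quad\text{for $s\in[t_k,t_k+1]$}.
\end{equation}
\par
Now we force this system by a power of a slowly decaying variable, as in
\cite{perr}. To avoid cancellations, we take as unknowns a symmetric $4\times4$
matrix $X$ and a scalar $w$:
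\begin{equation}\label{5.sist}
 \dot X=A_1(t\w)\,X+X\,A_1(t\w)^T+w^mI\,,\qquad\dot w=-w/m\,.
\end{equation}
This is a system of the required type in $\R^{11}$. Its solutions are
$w(t)=e^{-t/m}w(0)$ and
\[
 X(t)=V(t,0)\,X(0)\,V(t,0)^T+w(0)^m\!\int_0^te^{-s}\,V(t,s)\,V(t,s)^T\,ds\,.
\]
By \eqref{5.V}, the first term is $O(e^{-8t})$. Hence the exponents of the
linear part are at most $-1/m$, which proves (i). The integrand is positive
definite. So, for large $k$, the trace of the integral at $t=T_k$ is at least
\[
 \int_{t_k}^{t_k+1}e^{-s}\,\n{V(T_k,s)}^2\,ds\ge C^{-1}e^{5q_k/4}
 \ge C^{-1}e^{T_k}.
\]
Therefore every solution with $w(0)\ne0$ has exponent at least $1$, which proves
(ii).
\par
The initial pairs $(\alpha_0,\beta_0)$ are dense in $\R^2$, as we see by taking
$q_0$ a large prime. Hence so are the pairs $(\alpha,\beta)$. Multiplying the
right-hand side of \eqref{5.sist} by a positive constant while rescaling time,
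and replacing $\theta$ by $-\theta$ if needed, we can replace $\w$ by any of its
nonzero multiples. This gives a dense subset of $\R^3$. For $d>3$, we complete
$\w$ with any further components which preserve rational independence. We can
make the coefficients depend on the new angles by adding
$\sum_{i>3}\cos(2\pi\theta_i)\,I$ to $A_1$, which multiplies $V$ by a scalar
bounded above and away from zero. For $n>11$, we add $n-11$ equations of the
form $\dot z=-z$.
\end{proof}

\begin{nota}
The example satisfies $\lambda(0)<0<L$, as follows from \eqref{2.unif} and
\eqref{5.V}. Thus the solutions of one system of the hull decay exponentially,
while almost all the systems of the hull have a positive exponent. Theorem
\ref{3.teo} shows that three is the least number of frequencies for which this
can happen. Theorem \ref{4.teo} shows that, for a given $A$, it can happen only
for a null set of frequency vectors. This null set depends on $A$, and the
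vectors constructed above are rapid limits of rational ones. We do not know
whether the Perron effect can occur for a Diophantine vector with $d\ge3$, and
we do not claim that the dimension $11$ is optimal.
\end{nota}

\end{document}
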